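\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\title{On Reasonable Functions in Cohen--Lenstra Type Heuristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11R11, 11R58, 11G05}

\begin{document}

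\begin{abstract}
A heuristic of Cohen--Lenstra type predicts that the average of a ``reasonable'' function over an arithmetic family equals its expectation under an explicit distribution. Bartel and Lenstra proposed to call a function reasonable when all its moments are finite, and Bartel and Morgan proposed that one finite moment of order greater than $1$ should suffice. We show that neither criterion is valid for such heuristics in general. For the groups $2\Cl(K)[2^\infty]$ of imaginary quadratic fields, whose distribution is known, no moment of order less than $2$ suffices. The reason is that a large $4$-rank $r$ occurs with frequency at least $2^{-(1/2+\varepsilon)r^2}$, whereas its limiting probability is of order $2^{-r^2}$. In three other families we exhibit a function with all moments finite and with infinite average.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime and let $\mu_\ell$ be the probability distribution on finite abelian $\ell$-groups for which $\mu_\ell(A)$ is proportional to $1/|\Aut A|$. Cohen and Lenstra \cite{CL} predicted, for odd $\ell$, that the average of $f(\Cl(K)[\ell^\infty])$ over imaginary quadratic fields $K$ equals the expectation $\mathbb{E}(f)$ of $f$ under $\mu_\ell$, for every ``reasonable'' function $f$. Gerth \cite{Ger} extended the prediction to $\ell=2$ by using the group $2\Cl(K)[2^\infty]$, whose rank is the $4$-rank of $\Cl(K)$. Fouvry and Kl\"uners \cite{FK1} proved that the $4$-rank has the predicted distribution, and Smith \cite{Smi} proved that the whole group is distributed according to $\mu_2$. There are similar heuristics for other Galois groups \cite{CM}, for function fields, and for Selmer groups of elliptic curves \cite{PR}.

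A limiting distribution only determines the averages of bounded functions, and Cohen and Lenstra did not say which unbounded functions are reasonable. In their version of the heuristics, Bartel and Lenstra \cite[Conjecture 1.5]{BL} admit every function whose moments are all finite. Recently Bartel and Morgan \cite{BM} proved that a sequence of independent samples from $\mu_\ell$ almost surely gives the correct average for all functions in $\bigcup_{u>1}L^u(\mu_\ell)$ simultaneously, and they suggested admitting this larger class. Both criteria refer only to the limiting distribution, so they can be tested on any heuristic of this type.

\begin{question}\label{question}
In a heuristic of Cohen--Lenstra type, is the average of $f$ equal to $\mathbb{E}(f)$
\begin{enumerate}[label=(\alph*)]
\item whenever $\mathbb{E}(|f|^u)$ is finite for some $u>1$?
\item whenever $\mathbb{E}(|f|^u)$ is finite for every $u\geq 1$?
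\end{enumerate}
\end{question}

We answer both parts in the negative. Our main theorem concerns Part (a), and shows that it fails for imaginary quadratic fields at the one prime where the distribution has been proved. We write $\rk A=\dim_{\F_\ell}A/\ell A$ for a finite abelian $\ell$-group $A$.

\begin{theorem}\label{main} {\bf (see Theorem \ref{tail} and Corollary \ref{corA})}
\begin{enumerate}[label=(\roman*)]
\item For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Suppose that $X\geq C_\varepsilon$, and that the integer $r$ satisfies $r\geq C_\varepsilon\log\log X$ and $(\frac12+\varepsilon)r^2\leq\log_2X$. Then at least
\[
X\cdot 2^{-(1/2+\varepsilon)r^2}
\]
imaginary quadratic fields of absolute discriminant at most $X$ have $4$-rank at least $r$.
\item Let $\frac12<\alpha<1$ and $f_\alpha(A)=2^{\alpha(\rk A)^2}$. Then $f_\alpha\in L^u(\mu_2)$ for every $u<1/\alpha$, but the average of $f_\alpha(2\Cl(K)[2^\infty])$ over the imaginary quadratic fields of absolute discriminant at most $X$ is at least $X^{2\alpha-1-o(1)}$.
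\end{enumerate}
\end{theorem}

\begin{remark}
By Part (i), the largest $4$-rank up to $X$ is at least $\sqrt{(2-o(1))\log_2X}$. Among $X$ independent samples from $\mu_2$, the largest rank is only $\sqrt{(1+o(1))\log_2X}$. The factor $2$ comes from quadratic reciprocity, which makes the matrix of Legendre symbols of primes congruent to $1$ modulo $4$ symmetric. For fixed $r$, the effect of this symmetry is familiar from the work of Stevenhagen \cite{Ste} and of Fouvry and Kl\"uners \cite{FK2} on the negative Pell equation. Here $r$ must grow with $X$, up to the point where only one field is expected. We believe that the constant $\frac12$ is best possible, but we do not prove this.
\end{remark}

For Part (b) we consider three families. In each of them a member has a size and a rank $r$.
\begin{enumerate}[label=(F\arabic*)]
\item The totally imaginary quadratic extensions $K$ of $\Q(\sqrt2)$. The size is the norm of the relative discriminant, and $r$ is the $4$-rank of $\Cl(K)$.
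\item The elliptic curves $E/\Q$. The size is the naive height, and $r=\dim_{\F_p}\Sel_p(E)$ for a fixed $p\in\{2,3,5,7,13\}$.
\item The $G$-extensions $K/\F_q(t)$ with constant field $\F_q$ and with a prescribed completion at the place $t=0$, assuming that there is one. Here $G$ is a nontrivial finite group of order prime to $q$. The size is the product of the norms of the ramified places. We fix a prime $\ell\nmid q|G|$ and a nontrivial simple $\F_\ell[G]$-module $V$, and $r$ is the multiplicity of $V$ in $\Cl(K)/\ell\Cl(K)$, where $\Cl(K)$ is the group of divisor classes of degree $0$.
\end{enumerate}
We say that a distribution has a \emph{Gaussian tail} if the probability of rank $r$ is $O(e^{-\gamma r^2})$ for some $\gamma>0$. The distributions of \cite{CL}, \cite{CM} and \cite{PR} have this property (see Remark \ref{tails}).

\begin{theorem}\label{second} {\bf (see Corollary \ref{corB})}
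In each of the families {\rm (F1)}, {\rm (F2)} and {\rm (F3)}, the average of $\exp(r^{3/2})$ over the members of size at most $X$ tends to infinity with $X$. All moments of this function are finite under every distribution with a Gaussian tail.
\end{theorem}

\begin{remark}
Conjecture 1.5 of \cite{BL}, and the strengthening of it suggested in \cite{BM}, are stated for number fields at good primes, which excludes $\ell=2$ for quadratic extensions. We do not decide these two statements. Theorem \ref{main} and the family (F1) show that they cannot be extended to Gerth's setting. The family (F3) shows that their function field analogues are false, for every group $G$ and every prime $\ell$ as above. Functions that grow at most exponentially with the rank, such as those in the conjecture of Koymans and Smith \cite{KoS}, are not affected by our results.
\end{remark}

Section \ref{section2} contains the proof of Theorem \ref{main}, which combines R\'edei's formula with the pigeonhole principle and Ramsey's theorem. In Section \ref{section3} we find, in each of the three families, members of size at most $X$ and rank $\gg\log X/\log\log X$, and we deduce Theorem \ref{second}. For (F1) and (F2) the constructions are known ones, and we include proofs because we need a bound on the size.

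\section{Imaginary quadratic fields of large $4$-rank}\label{section2}

Let $D$ be a negative fundamental discriminant with $t$ prime divisors, and write $D=\prod_{q\mid D}q^*$ as a product of prime discriminants. Define $[a/p]\in\F_2$ by $\left(\frac ap\right)=(-1)^{[a/p]}$, using the Kronecker symbol. The R\'edei matrix $R$ has rows and columns indexed by the prime divisors of $D$, and entries
\[
R_{pq}=[q^*/p]\quad(p\neq q),\qquad R_{pp}=\sum_{q\neq p}[q^*/p].
\]
R\'edei's theorem \cite{Red} states that
\begin{equation}\label{redei}
\text{the $4$-rank of }\Cl(\Q(\sqrt D))\text{ equals }t-1-\operatorname{rank}_{\F_2}R.
\end{equation}

If $p\equiv q\equiv1\pmod 4$ are distinct primes, then $q^*=q$ and $[q/p]=[p/q]$. We call a set of such primes \emph{homogeneous} if $[p/q]$ has the same value for all pairs of distinct elements. The following counting form of Ramsey's theorem goes back to Erd\H{o}s \cite{Erd}.

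\begin{lemma}\label{ramsey}
A set of $a\geq 4^s$ primes congruent to $1$ modulo $4$ has at least $(a/4^s)^s$ homogeneous subsets of size $s$.
\end{lemma}

\begin{proof}
Put $b=4^s$. By the bound of Erd\H{o}s and Szekeres \cite{ES}, every subset of size $b$ contains a homogeneous subset of size $s$. A given subset of size $s$ lies in $\binom{a-s}{b-s}$ subsets of size $b$. The number of homogeneous subsets of size $s$ is therefore at least
\[
\binom ab\Big/\binom{a-s}{b-s}=\binom as\Big/\binom bs\geq (a/b)^s.\qedhere
\]
\end{proof}

One could try to make $R$ vanish by prescribing all the Legendre symbols, but this requires primes that are too large. Instead we choose the primes in a bounded number of blocks, and we only ask that the primes in one block have the \emph{same} symbols at all earlier primes. Each block then increases the rank of $R$ by a bounded amount.

\begin{proposition}\label{blocks}
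For every integer $J\geq1$ there is a constant $C=C(J)\geq1$ with the following property. Let $X\geq3$, let $s\geq2$ be even, put $n=Js$, and suppose that
\[
B:=X\cdot2^{-J(J+3)s^2/2}\,(C\log X)^{-n}\geq1.
\]
Then at least $B$ imaginary quadratic fields of absolute discriminant at most $X$ have $4$-rank at least $n-3J-2$.
\end{proposition}

\begin{proof}
Fix distinct primes $\ell_1,\dots,\ell_J$ congruent to $1$ modulo $4$, and put $L=4\ell_1\cdots\ell_J$. For $1\leq j\leq J$, let $\mathcal P_j$ be the set of primes $p\nmid L$ such that
\[
p\equiv1\pmod4,\qquad [\ell_j/p]=1,\qquad[\ell_i/p]=0\quad\text{for }i\neq j.
\]
These sets are pairwise disjoint, and each contains all primes in some reduced residue class modulo $L$. By the prime number theorem for arithmetic progressions, there are $0<c\leq1$ and $y_0\geq3$, depending only on $J$, such that $\mathcal P_j$ has at least $cy/\log y$ elements up to $y$ whenever $y\geq y_0$. We take $C=Ly_0/c$.

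Define $z>0$ and $y_j=2^{(j+1)s}z$ by the condition $(y_1\cdots y_J)^s=X/L$. Since $\sum_{j=1}^J(j+1)=J(J+3)/2$, we have $z^n=B(C\log X)^n/L$. Hence
\[
z\geq B^{1/n}\,\frac{y_0\log X}{c}.
\]
In particular $y_0\leq y_j\leq X$, and so
\begin{equation}\label{supply}
|\mathcal P_j\cap[1,y_j]|\geq\frac{cy_j}{\log X}\geq2^{(j+1)s}B^{1/n}.
\end{equation}

We say that a sequence $(S_1,\dots,S_J)$ is \emph{admissible} if, for every $j$,
\begin{enumerate}[label=(\arabic*)]
\item $S_j$ is a homogeneous subset of $\mathcal P_j\cap[1,y_j]$ of size $s$, and
\item for each $p\in S_1\cup\dots\cup S_{j-1}$, the symbol $[p/q]$ does not depend on $q\in S_j$.
\end{enumerate}

\begin{claim}\label{count}
There are at least $B$ admissible sequences.
\end{claim}

\begin{proof}
Suppose that $S_1,\dots,S_{j-1}$ have been chosen. A prime $q$ has one of $2^{(j-1)s}$ possible lists of symbols at the primes in these sets. By \eqref{supply}, some list is shared by at least $4^sB^{1/n}$ elements of $\mathcal P_j\cap[1,y_j]$. Lemma \ref{ramsey}, applied to these elements, gives at least $B^{s/n}=B^{1/J}$ choices for $S_j$. Multiplying over $j$ proves the claim.
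\end{proof}

\begin{claim}\label{lowrank}
Let $(S_1,\dots,S_J)$ be admissible, and let $m$ be the product of the primes in $S=S_1\cup\dots\cup S_J$. There is a positive divisor $w$ of $\ell_1\cdots\ell_J$ such that $\Q(\sqrt{-wm})$ has $4$-rank at least $n-3J-2$.
\end{claim}

\begin{proof}
Let $e_j\in\F_2^S$ be the indicator vector of $S_j$, and let $c_j\in\F_2$ be the common value of the symbols between distinct primes of $S_j$. Define $v_j\in\F_2^S$ as follows. If $p\in S_1\cup\dots\cup S_{j-1}$, then $v_j(p)=[p/q]$ for any $q\in S_j$. Otherwise $v_j(p)=0$. Put
\[
a_j=\sum_{p\in S}v_j(p)\in\F_2,\qquad w=\prod_{j:\,a_j=1}\ell_j.
\]
Then $D=-4wm$ is a fundamental discriminant. Its prime discriminants are $-4$ and the prime divisors of $wm$. Let $R$ be its R\'edei matrix.

We compute $R_{pp}$ for $p\in S_j$ by collecting the contributions of the other prime discriminants.
\begin{itemize}
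\item The factor $-4$ contributes $0$, since $p\equiv1\pmod4$.
\item The divisors of $w$ contribute $a_j$, by the definition of $\mathcal P_j$.
\item The sets $S_i$ with $i<j$ contribute $a_j$.
\item The other primes of $S_j$ contribute $(s-1)c_j=c_j$, since $s$ is even.
\item Each $S_i$ with $i>j$ contributes $s\,v_i(p)=0$.
\end{itemize}
Thus $R_{pp}=c_j$. It follows that the submatrix of $R$ indexed by $S\times S$ is equal to
\[
\sum_{j=1}^J\left(v_je_j^{\mathsf T}+e_jv_j^{\mathsf T}+c_je_je_j^{\mathsf T}\right),
\]
both on and off the diagonal. The image of this matrix lies in the span of the vectors $v_j$ and $e_j$, so its rank is at most $2J$. We obtain $R$ from it by adding $b$ rows and $b$ columns, where $b\leq J+1$ is the number of prime divisors of $2w$. By \eqref{redei}, the $4$-rank is at least
\[
(n+b)-1-(2J+2b)\geq n-3J-2.\qedhere
\]
\end{proof}

The discriminant in Claim \ref{lowrank} satisfies $|D|\leq Lm\leq L(y_1\cdots y_J)^s=X$. It determines the admissible sequence, because $S_j$ is the set of its prime divisors that lie in $\mathcal P_j$. The proposition now follows from Claim \ref{count}.
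\end{proof}

\begin{theorem}\label{tail}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following holds. If $X\geq C_\varepsilon$, $r\geq C_\varepsilon\log\log X$ and $(\frac12+\varepsilon)r^2\leq\log_2X$, then at least $X\cdot2^{-(1/2+\varepsilon)r^2}$ imaginary quadratic fields of absolute discriminant at most $X$ have $4$-rank at least $r$.
\end{theorem}

\begin{proof}
Choose $J>3/\varepsilon$. Let $s$ be the least even integer such that $n=Js\geq r+3J+2$, so that $n\leq r+5J+2$. With $B$ as in Proposition \ref{blocks},
\[
\log_2(X/B)=\Big(\frac12+\frac3{2J}\Big)n^2+n\log_2(C\log X)
\leq\Big(\frac12+\frac\varepsilon2\Big)r^2+O_\varepsilon(r\log\log X).
\]
If $C_\varepsilon$ is large enough, the right-hand side is at most $(\frac12+\varepsilon)r^2$. Then $B\geq X\cdot2^{-(1/2+\varepsilon)r^2}\geq1$, and Proposition \ref{blocks} applies.
\end{proof}

By \cite[Theorem 6.3]{CL}, the probability under $\mu_\ell$ that a group has rank $r$ is
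\begin{equation}\label{rankprob}
\ell^{-r^2}\prod_{i\geq1}(1-\ell^{-i})\prod_{i=1}^r(1-\ell^{-i})^{-2}\asymp\ell^{-r^2}.
\end{equation}

\begin{corollary}\label{corA}
Let $\frac12<\alpha<1$. The function $f_\alpha(A)=2^{\alpha(\rk A)^2}$ lies in $L^u(\mu_2)$ for every $u<1/\alpha$. The average of $f_\alpha(2\Cl(K)[2^\infty])$ over the imaginary quadratic fields of absolute discriminant at most $X$ is at least $X^{2\alpha-1-o(1)}$. This average still tends to infinity if one discards any set of fields that has $O(X^{1-\delta})$ members up to $X$, where $0<\delta<1$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{rankprob}. Fix $0<\varepsilon<\alpha-\frac12$ and $0<\theta\leq1$. Let $r$ be the largest integer with $(\frac12+\varepsilon)r^2\leq\theta\log_2X$. For large $X$, Theorem \ref{tail} gives at least $X^{1-\theta}$ fields on which $f_\alpha$ is at least
\[
2^{\alpha r^2}=X^{\theta\alpha/(1/2+\varepsilon)-o(1)}.
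\]
There are at most $X$ fields in total, so the average is at least
\[
X^{\theta\left(\alpha/(1/2+\varepsilon)-1\right)-o(1)}.
\]
Taking $\theta=1$ and letting $\varepsilon$ tend to $0$ proves the second assertion. For the third, take $\theta=\delta/2$. Only $o(X^{1-\theta})$ fields are then discarded, so the same lower bound holds, and its exponent is positive.
\end{proof}

Given $u<2$, we can choose $\alpha$ in $(\frac12,1)$ with $\alpha u<1$. Hence no moment of order less than $2$ guarantees the predicted average.

\section{Families with ranks of order $\log X/\log\log X$}\label{section3}

Throughout this section, implied constants depend only on the family. We use repeatedly that the product $P$ of the first $k$ primes in a fixed reduced residue class satisfies $\log P\ll k\log k$.

We begin with (F1). The fact that inert primes force a large $4$-rank in biquadratic fields was used by Fouvry, Koymans and Pagano \cite{FKP} and by Koymans, Morgan and Smit \cite{KMS}.

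\begin{proposition}\label{propF1}
For every large $X$, the family {\rm (F1)} has a member of size at most $X$ with $r\gg\log X/\log\log X$.
\end{proposition}

\begin{proof}
Let $F=\Q(\sqrt2)$, and let $p_1,\dots,p_k$ be the first $k$ primes congruent to $5$ modulo $8$. These primes are inert in $F$. Put $m=p_1\cdots p_k$ and $K=F(\sqrt{-m})$. The size of $K$ is at most $16m^2$, so it is enough to prove that its $4$-rank is at least $k-4$.

Since $F$ has class number $1$, the nontrivial automorphism of $K/F$ acts on $\Cl(K)$ by inversion. At most $k+3$ places of $F$ ramify in $K$, the infinite places included. The ambiguous class number formula therefore gives
\[
\dim\Cl(K)/2\Cl(K)=\dim\Cl(K)[2]\leq k+2.
\]

The $p_i$ are independent in $K^\times/K^{\times2}$. Let $\mathfrak P_i$ be the prime of $K$ with $\mathfrak P_i^2=(p_i)$. If $\prod\mathfrak P_i^{e_i}$ is principal, then $\prod p_i^{e_i}$ is a unit times a square. The unit group of $K$ modulo squares has order $4$. Hence the classes of the $\mathfrak P_i$ span a subspace $W\subset\Cl(K)[2]$ of dimension at least $k-2$.

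The extensions $K(\sqrt{p_j})=K(\sqrt{-m/p_j})$ of $K$ are unramified, and they define $k$ independent quadratic characters of $\Cl(K)$. The residue field of $\mathfrak P_i$ has $p_i^2$ elements, so every rational integer is a square in it. Using the first description of the extension when $i\neq j$, and the second when $i=j$, we see that $\mathfrak P_i$ splits in $K(\sqrt{p_j})$. Thus all $k$ characters vanish on $W$, and the image of $W$ in $\Cl(K)/2\Cl(K)$ has dimension at most $2$. We conclude that $\Cl(K)[2]\cap2\Cl(K)$ has dimension at least $k-4$.
\end{proof}

For (F2) we use Tamagawa numbers of isogenous curves, following Kloosterman and Schaefer \cite{KlS}. Let $\phi:E\to E'$ be an isogeny of prime degree $p$ over $\Q$, with dual $\phi'$. Cassels \cite{Cas} proved that
\begin{equation}\label{cassels}
\frac{|\Sel_\phi(E)|}{|\Sel_{\phi'}(E')|}
=\frac{|E(\Q)[\phi]|}{|E'(\Q)[\phi']|}\cdot\frac{\Omega(E')}{\Omega(E)}\cdot\prod_v\frac{c_v(E')}{c_v(E)},
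\end{equation}
where $\Omega$ is the integral of a N\'eron differential over the real points and $c_v$ is the Tamagawa number at the prime $v$.

The first factor on the right is at least $1/p$. So is the second, because $\phi$ is at most $p$-to-one on real points and pulls back a N\'eron differential to a nonzero integer multiple of one. The kernel of $\Sel_\phi(E)\to\Sel_p(E)$ has order at most $p$. Therefore
\begin{equation}\label{selmerbound}
|\Sel_p(E)|\geq p^{-3}\prod_v\frac{c_v(E')}{c_v(E)}.
\end{equation}
The kernel and cokernel of $\phi$ on the rational points of a component group are killed by $p$, and such a group is generated by two elements. Hence each ratio $c_v(E')/c_v(E)$ is a power of $p$ and is at least $p^{-2}$.

\begin{proposition}\label{propF2}
For every large $X$, the family {\rm (F2)} has a member of size at most $X$ with $r\gg\log X/\log\log X$.
\end{proposition}

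\begin{proof}
For every $k\geq2$ we construct a curve $E$ of height $\exp(O(k\log k))$ and a $p$-isogeny $E\to E'$ such that $c_v(E')/c_v(E)$ is at least $1$ for all $v\neq p$, and equals $p$ for at least $k$ such primes. By \eqref{selmerbound} this gives $r\geq k-5$, which suffices.

\medskip\noindent\underline{Case 1:} $p=2$. Let $P$ be the product of the first $k$ odd primes and put $a=P+2$. Take
\[
E:y^2=x^3+ax^2+x,\qquad E':y^2=x^3-2ax^2+(a^2-4)x.
\]
The discriminants are $2^4(a^2-4)$ and $2^8(a^2-4)^2$. At an odd prime $v$ with $n=\operatorname{ord}_v(a^2-4)>0$, the reduction types are $\mathrm I_n$ and $\mathrm I_{2n}$. The ratio of Tamagawa numbers is then $1$ or $2$, and it is $2$ when $n=1$. Since $a^2-4=P(P+4)$, we have $n=1$ for every $v\mid P$.

\medskip\noindent\underline{Case 2:} $p=3$. We use the pair of isogenous curves
\[
E:y^2+axy+y=x^3,\qquad E':y^2+(a+6)xy+(a^2+3a+9)y=x^3,
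\]
due to Hadano, whose Tamagawa numbers are compared in \cite[Section 3]{Mel}. The discriminants are $a^3-27$ and $(a^3-27)^3$. At a bad prime $v\neq3$ the reduction types are $\mathrm I_n$ and $\mathrm I_{3n}$. The ratio is $3$ if the reduction is split, and $1$ otherwise. If $v\neq3$ divides $a^2+3a+9$, then $v\nmid a+6$, and the equation of $E'$ shows that the reduction is split. Let $P$ be the product of the first $k$ primes congruent to $1$ modulo $3$. By the Chinese remainder theorem, we can choose $a$ with $4\leq a\leq P+3$ and $P\mid a^2+3a+9$.

\medskip\noindent\underline{Case 3:} $p\in\{5,7,13\}$. The curve $X_0(p)$ has a rational parameter $t$ for which the $j$-invariant is $j(t)=N_p(t)/t$, where
\begin{align*}
N_5(t)&=(t^2+10t+5)^3,\\
N_7(t)&=(t^2+13t+49)(t^2+5t+1)^3,\\
N_{13}(t)&=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3.
\end{align*}
The isogenous curve has invariant $j'=j(p^{12/(p-1)}/t)$; see \cite{Mai}. Let $t$ be the product of the first $k$ primes other than $p$, put $j=j(t)$, and take
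\[
E:y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}.
\]
This curve has invariant $j\neq0,1728$, so it has a rational $p$-isogeny to a curve $E'$ with invariant $j'$.

If $v\mid t$, then $\operatorname{ord}_v(j)=-1$ and $\operatorname{ord}_v(j')=-p$. The equation of $E$ reduces to $y^2+xy=x^3$, so both curves have split multiplicative reduction, and the ratio is $p$. At every other prime both curves have potentially good reduction. Their Tamagawa numbers are then at most $4$, and the ratio, being a power of $p$, equals $1$.
\end{proof}

For (F3) we pull back one member of the family along Artin--Schreier maps. Pullbacks of this kind were used by Pries and Ulmer \cite{PU} to obtain large ranks of abelian varieties. In our setting the coefficients lie in a fixed finite field, so the required eigenvalues of Frobenius can be found by counting split points in a finite cover. We use standard facts on \'etale cohomology from \cite{Mil}.

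\begin{proposition}\label{propF3}
For every large $X$, the family {\rm (F3)} has a member of size at most $X$ with $r\gg\log X/\log\log X$.
\end{proposition}

\begin{proof}
Let $p$ be the characteristic. Fix a member $K$ of the family, of size $q^b$, and let $\pi:Y\to\A^1$ be the normalization of the affine $t$-line in $K$. For $n\geq1$ put $Q=q^n$, and let $K_n=K(x)$, where $x-x^Q=t$. Since $Q$ is prime to $|G|$, the field $K_n$ is a $G$-extension of $\F_q(x)$ with constant field $\F_q$. Its size is at most $q^{bQ+1}$.

We check the local condition. We have $t=x(1-x^{Q-1})$, and $1-x^{Q-1}$ is a $|G|$-th power in $\F_q[[x]]$. Every $G$-algebra over $\F_q((t))$ is split by adjoining $t^{1/|G|}$ and extending the constants. Hence the substitutions $t\mapsto x$ and $t\mapsto x-x^Q$ give isomorphic $G$-algebras over $\F_q((x))$. After renaming the variable, $K_n$ is therefore a member of the family.

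Let $\F$ be a finite extension of $\F_\ell$ containing the $p$-th roots of unity. Fix a nontrivial character $\psi:\F_q\to\F^\times$, with Artin--Schreier sheaf $\mathcal L_\psi$. Put $W=V\otimes\F$ and $\mathcal W=(\pi_*\F\otimes W)^G$. For $a\in\overline\F_q$, define
\[
H_a=H^1_c\big(\A^1_{\overline\F_q},\mathcal W\otimes\mathcal L_{\psi(at)}\big).
\]

\begin{claim}\label{split}
There is an integer $e\geq1$ such that, for every large multiple $n$ of $e$, there are $\gg q^n/n$ closed points $a$ of $\mathbb G_m$ of degree $n$ for which $H_a\neq0$ and the Frobenius of $\F_{q^n}$ acts trivially on $H_a$.
\end{claim}

\begin{proof}
The sheaf $\mathcal W$ is tame. For $a\neq0$, its tensor product with $\mathcal L_{\psi(at)}$ has Swan conductor $\dim W$ at infinity. By the Grothendieck--Ogg--Shafarevich formula, the compactly supported Euler characteristic of this tensor product is
\[
-\sum_{y\in\A^1(\overline\F_q)}\big(\dim W-\dim W^{I_y}\big),
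\]
where $I_y\subset G$ is an inertia group at $y$. The affine line over $\overline\F_q$ has no nontrivial connected tame \'etale cover, so the groups $I_y$ and their conjugates generate $G$. Since $G$ acts nontrivially on $W$, the Euler characteristic is negative, and $H_a\neq0$.

By proper base change, the $H_a$ are the stalks of a constructible sheaf of $\F$-vector spaces on $\mathbb G_m/\F_q$. This sheaf is lisse on a dense open subset $U$. As $\F$ is finite, it becomes constant on a connected finite \'etale Galois cover $U'\to U$. Let $\F_{q^e}$ be the constant field of $U'$. If $n$ is a large multiple of $e$, Weil's bound gives $|U'(\F_{q^n})|\gg q^n$. All but $O(q^{n/2})$ of these points lie above closed points of $U$ of degree exactly $n$. Such closed points split completely in $U'$, and each accounts for $O(n)$ points of $U'(\F_{q^n})$. The claim follows.
\end{proof}

Let $Y_n$ be the pullback of $Y$ along the \'etale map $x\mapsto x-x^Q$, and let $Z_n$ be its smooth compactification. Over $\F_Q$, the direct image of $\F$ under this map is $\bigoplus_{a\in\F_Q}\mathcal L_{\psi(at)}$. Since $\ell\nmid|G|$, we obtain
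\[
\big(H^1_c(Y_{n,\overline\F_q},\F)\otimes W\big)^G=\bigoplus_{a\in\F_Q}H_a.
\]
The Frobenius of $\F_q$ permutes the summands according to its action on the indices. The summands belonging to a closed point as in Claim \ref{split} are permuted cyclically, and the $n$-th power of Frobenius is the identity on them. Each such point thus supplies a nonzero invariant vector. Hence the space of Frobenius invariants has dimension $\gg q^n/n$ when $n$ is a large multiple of $e$.

The curve $Z_n$ has at most $|G|$ geometric points outside $Y_n$. So the kernel of the map $H^1_c(Y_{n,\overline\F_q},\F)\to H^1(Z_{n,\overline\F_q},\F)$ has dimension at most $|G|$. Moreover, the $\ell$-part of $\Cl(K_n)$ is the group of Frobenius coinvariants of the $\ell$-adic Tate module of the Jacobian of $Z_n$. The Frobenius invariants of $(H^1(Z_{n,\overline\F_q},\F)\otimes W)^G$ are therefore $\operatorname{Hom}_G(\Cl(K_n),W)$. It follows that $r(K_n)\gg q^n/n$.

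Finally, let $n$ be the largest multiple of $e$ with $q^{bq^n+1}\leq X$. Then $q^n\asymp\log X$, and the proposition follows.
\end{proof}

\begin{remark}\label{tails}
The usual distributions have Gaussian tails. For $\mu_\ell$ this is \eqref{rankprob}. In the model of Poonen and Rains \cite{PR}, the probability of rank $r$ is
\[
\prod_{i\geq0}(1+p^{-i})^{-1}\prod_{i=1}^r\frac p{p^i-1}\ll p^{-r(r-1)/2}.
\]
In the model of Cohen and Martinet \cite{CM}, a finite $\Z_\ell[G]$-module $M$ has probability $O(1/|\Aut_GM|)$. For $\ell\nmid|G|$, the ring $\Z_\ell[G]$ is a product of matrix rings over discrete valuation rings. The analogue of \eqref{rankprob} over these rings, also in \cite{CL}, bounds the probability of multiplicity $r$ by $O(|\operatorname{End}_GV|^{-r^2})$.
\end{remark}

We can now answer Part (b) of Question \ref{question}, in a somewhat stronger form.

\begin{corollary}\label{corB}
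Let $\Phi$ be a positive nondecreasing function such that $\log\Phi(r)/(r\log r)$ tends to infinity with $r$. In each of the families {\rm (F1)}, {\rm (F2)} and {\rm (F3)}, the average of $\Phi(r)$ over the members of size at most $X$ tends to infinity with $X$. This applies to $\Phi(r)=\exp(r^{3/2})$, whose moments are all finite under any distribution with a Gaussian tail.
\end{corollary}

\begin{proof}
Each family has $X^{O(1)}$ members of size at most $X$. For (F2) this is clear. A member of (F1) is generated by the square root of a squarefree integer of $\Q(\sqrt2)$ of norm at most $X$, and there are $O(X)$ such integers modulo squares of units. For (F3), there are $O(X)$ choices of a reduced branch divisor of degree $d\leq\log_qX$. The tame fundamental group of its complement is topologically generated by $d+1$ elements, so each divisor accounts for at most $|G|^{d+1}$ extensions.

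By Propositions \ref{propF1}, \ref{propF2} and \ref{propF3}, some member of size at most $X$ has $r\log r\gg\log X$. Its value $\Phi(r)$ eventually exceeds every fixed power of $X$, so the average tends to infinity. The last assertion holds because $\sum_r\exp(ur^{3/2}-\gamma r^2)$ converges for every $u$ and every $\gamma>0$.
\end{proof}

\end{document}
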